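\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bdiag}{\operatorname{bdiag}}
\newcommand{\tsp}{\mathrm{\scriptscriptstyle T}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}

\title{A short proof of uniform normal approximation\\
for the score in linear mixed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the normal approximations that Ekvall
and Bottai obtained for score statistics in linear mixed models. One
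differential equation for the characteristic function yields both the
finite-sample density bound and asymptotic normality, whether or not the fixed
effects are known. Evaluating a Rayleigh quotient on explicit subspaces then
handles independent clusters and crossed random effects. Some conclusions are
stronger than the original ones. The density bound is smaller and holds on a
wider range, the bound for independent clusters does not depend on the
parameter, and the restricted likelihood bound for crossed random effects
allows covariates.
\end{abstract}

\section{Introduction} \label{sec:intro}

In applications of linear mixed models, the covariance matrix of the random
effects is often close to singular. The parameter is then near the boundary of
its set, where chi-squared approximations for Wald and likelihood ratio
statistics break down \citep{self1987, ekvall2022}. The score standardized by
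expected information is better behaved, because computing it requires no
estimate that could fall on the boundary.

Consider the model
\begin{equation} \label{eq:model}
  Y = X\beta + ZU + E,
\end{equation}
where $X \in \R{n\times p}$ and $Z \in \R{n \times q}$ are fixed, and
$U \sim \rN\{0, \Psi(\psi)\}$ and $E \sim \rN(0, \psi_r I_n)$ are independent.
The matrix $\Psi(\psi)$ is linear in the first $r-1$ elements of
$\psi \in \R{r}$. The main result of \citet{ekvall2025}, henceforth EB, is that
linear combinations of the standardized score are close to normal, uniformly in
the parameter. It has three parts. Their Lemmas 4 and 5 bound the error in the
density by a function of a ratio $a$ of two matrix norms. Their Theorem 2 gives
asymptotic normality when $a \to 0$, also if $\beta$ is unknown and $p$ and $r$
grow. Their Theorems 3 and 4 bound $a$ for independent clusters and for crossed
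random effects. We prove all three parts, in Theorem~\ref{thm:density},
Corollary~\ref{cor:clt}, and Theorems~\ref{thm:clusters} and \ref{thm:crossed}.

There are two simplifications. First, EB import a normal approximation for
quadratic forms, and that approximation does not cover unknown $\beta$. We
replace it by one direct calculation which covers both cases and needs no
series expansion or splitting of the Fourier integral. Secondly, for clusters
EB bound $a$ through the condition number of the covariance matrix of $Y$. We
instead exhibit a large subspace on which a Rayleigh quotient is comparable to
its maximum. The ordinary and the restricted likelihood are then treated by the
same argument, and the parameter drops out of the bound. Apart from linear
algebra, the proofs use only a Gaussian integral, Fourier inversion, and
textbook facts about convergence in distribution.

Several of the ideas have precedents. The ratio $a$ is the quantity in the
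eigenvalue condition of \citet{dejong1987}. EB attribute their inequality for
quadratic forms to \citet{zhang2025}, and explicit density bounds of this kind
go back at least to \citet{zhang2005}, with a correction by
\citet{duivesteijn2016}. \citet{hu2014} obtain density bounds on Wiener chaos
by Malliavin calculus. Comparing a characteristic function with the normal one
through a differential equation is the Stein--Tikhomirov method
\citep{tikhomirov1980}; see \citet{arras2016} for its use with quadratic forms.
Our subspace lemma is a version of the Courant--Fischer principle. For crossed
random effects we start, as EB do, from the classical analysis of variance
decomposition, and we claim no new idea for the ordinary likelihood in that
model. \citet[Example 1]{shedden2026} give a parameter-free bound on $a$ when
all clusters have the same design matrices, which
Theorem~\ref{thm:clusters} does not require. We have not seen the supplement to
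EB, so our comparisons of proofs rest on the account in their main text.

\section{Background on inference near the boundary} \label{sec:background}

Let $T_n(\psi)$ be a test-statistic, $\mathbb{P}$ a parameter set of fixed
dimension $r$, and $c_{r, 1-\alpha}$ the $(1-\alpha)$th quantile of $\chi^2_r$.
The confidence region $\{\psi : T_n(\psi) \leq c_{r, 1-\alpha}\}$ has
asymptotically correct uniform coverage if
\begin{equation} \label{eq:cover}
  \sup_{\psi \in \mathbb{P}} \left\vert
  \pr_\psi\{T_n(\psi) \leq c_{r, 1 - \alpha}\} - (1 - \alpha)\right\vert \to 0.
\end{equation}
It is enough that $T_n(\psi_n) \to \chi^2_r$ in distribution under every
sequence $(\psi_n)$ in $\mathbb{P}$, since $\psi_n$ can be chosen with coverage
error within $1/n$ of the supremum. This standard observation is the reason to
look for approximations that do not depend on $\psi$. The simplest example in
EB already shows how we will obtain them.

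\begin{example}
If $Y \sim \rN\{0, (1 + \psi_1) I_n\}$, the standardized score for $\psi_1$ has
the distribution of $(\chi^2_n - n)/(2n)^{1/2}$ for every $\psi_1 \geq 0$. Its
characteristic function solves $f'(t) = -tf(t)/(1 - \ri\lambda t)$, with
$\lambda = (2/n)^{1/2}$. The standard normal characteristic function solves the
same equation with $\lambda = 0$. Thus, the size of $f'(t) + tf(t)$ measures
the distance from normality.
\end{example}

\section{Model and test-statistic} \label{sec:model}

For known symmetric $H_1, \dots, H_{r-1}$ and any $v \in \R{r}$, put
\[
  \Psi(v) = \sum_{j < r} v_j H_j, \qquad
  \Sigma(v) = Z\Psi(v)Z^\tsp + v_r I_n.
\]
Then \eqref{eq:model} says $Y \sim \rN(X\beta, \Sigma)$, where
$\Sigma = \Sigma(\psi)$ and $\psi$ ranges over
$\mathbb{P} = \{\psi : \Psi(\psi) \geq 0,\ \psi_r > 0\}$. Following EB, define
\[
  A(v, \psi) = \Sigma^{-1/2}\Sigma(v)\Sigma^{-1/2}, \qquad
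  a(v, \psi) = \frac{\Vert A(v, \psi)\Vert}{\Vert A(v, \psi)\Vert_F}, \qquad
  \bar{a}(\psi) = \sup_{v \neq 0} a(v, \psi),
\]
with the spectral norm in the numerator, the Frobenius norm in the denominator,
and the convention $a(v, \psi) = 1$ if $A(v, \psi) = 0$.

Let $S(\theta)$ be the score for $\theta = (\beta, \psi)$, and
$\mathcal{I}(\theta)$ its covariance matrix under $\theta$. Write
$R = \Sigma^{-1/2}(Y - X\beta)$, which is $\rN(0, I_n)$ under $\theta$. The
derivative of the log-likelihood in the direction
$(\eta, v) \in \R{p}\times\R{r}$ is
\begin{align}
  (\eta^\tsp, v^\tsp) S(\theta)
  &= \eta^\tsp X^\tsp \Sigma^{-1/2} R
     + \tfrac{1}{2}\{R^\tsp A(v, \psi) R - \tr A(v, \psi)\} \notag \\
  &= \sum_{j = 1}^n \{b_j \xi_j + \tfrac{1}{2}\lambda_j(\xi_j^2 - 1)\}.
  \label{eq:rep}
\end{align}
Here the $\lambda_j$ are the eigenvalues of $A(v, \psi)$, and the $\xi_j$ and
$b_j$ are the coordinates of $R$ and $\Sigma^{-1/2}X\eta$ in an orthonormal
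basis of eigenvectors. In particular, the $\xi_j$ are independent and standard
normal, and \eqref{eq:rep} has variance
$\Vert b\Vert^2 + \sum_j \lambda_j^2/2$. It follows that $\mathcal{I}(\theta)$
is positive definite if $X$ has full column rank and $\bar{a}(\psi) < 1$. The
standardized score is $W^S(\theta) = \mathcal{I}(\theta)^{-1/2}S(\theta)$. When
$\beta$ is known we take $\eta = 0$, so that $b = 0$, and write
$\mathcal{I}(\psi)$ and $W^S(\psi)$; no condition on $X$ is then needed.

For the restricted likelihood \citep{patterson1971}, suppose $X$ has rank
$p < n$, and let the columns of $V$ be an orthonormal basis of $\ker X^\tsp$.
Then $V^\tsp Y$ follows \eqref{eq:model} with known mean zero and with
$\tilde{\Sigma}(v) = V^\tsp\Sigma(v)V$ in place of $\Sigma(v)$. A tilde, as in
$\tilde{A}$, $\tilde{a}$, and $\tilde{W}^S$, marks quantities computed in that
model. Every general result for known $\beta$ applies to them.

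\section{Approximate distributions} \label{sec:approx}

\subsection{Finite-sample bounds and asymptotic normality}

Let $\phi$ be the standard normal density and, for $0 < a^2 < 1/2$, define
\[
  \Delta(a) = \frac{2^{1/2}\, a}{\pi(1 - 2a^2)}.
\]
The following lemma contains all the analysis we need. Proofs are in the
Supplementary Material at the end of the paper.

\begin{lemma} \label{lem:form}
Suppose $Q = \sum_j\{b_j\xi_j + \lambda_j(\xi_j^2 - 1)/2\}$ has variance one,
where $\xi_1, \dots, \xi_n$ are independent and standard normal. If
$\max_j \lambda_j^2 \leq a^2\sum_j\lambda_j^2$ for some $a \in (0, 2^{-1/2})$,
then $Q$ has a continuous density $g$, and
\[
  \sup_{x \in \R{}} \vert g(x) - \phi(x)\vert
  \leq (1 + \Vert b\Vert^2/2)\,\Delta(a).
\]
\end{lemma}

The range of $a$ cannot be enlarged: $(\xi_1^2 - \xi_2^2)/2$ satisfies the
hypothesis with $a^2 = 1/2$, and it is distributed as a product of two
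independent standard normal variables, whose density is unbounded.

\begin{theorem} \label{thm:density}
Assume \eqref{eq:model} with $\psi \in \mathbb{P}$.
\begin{itemize}
\item[(i)] Let $\beta$ be known, $\mathcal{I}(\psi)$ positive definite, and $u$
a unit vector. If $a\{\mathcal{I}(\psi)^{-1/2}u, \psi\} \leq a < 2^{-1/2}$,
then the density of $u^\tsp W^S(\psi)$ is everywhere within $\Delta(a)$ of
$\phi$. In particular, if $\bar{a}(\psi) \leq a < 2^{-1/2}$, this holds for
every unit vector $u$.
\item[(ii)] Let $\beta$ be unknown and $X$ have full column rank. If
$\bar{a}(\psi) \leq a < 2^{-1/2}$, then, for every unit vector $u$, the density
of $u^\tsp W^S(\theta)$ is everywhere within $3\Delta(a)/2$ of $\phi$.
\end{itemize}
\end{theorem}

Lemmas 4 and 5 of EB are part (i) with $a^2 < 1/8$ and with the bound
$0.14\{4 + 0.29(1 - 8a^2)^{-2}\}a$. They follow because, on that range,
\[
  \Delta(a) \leq \frac{4\sqrt{2}}{3\pi}\, a < 0.6003\, a < 0.6006\, a
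  \leq 0.14\{4 + 0.29(1 - 8a^2)^{-2}\}\, a.
\]
Part (ii) is a finite-sample version of a statement that EB give in the limit.
Since pointwise convergence of densities implies convergence in distribution,
by Scheff\'e's lemma, their Theorem 2 needs no further proof.

\begin{corollary} \label{cor:clt}
Consider any sequence of models \eqref{eq:model}, in which the designs,
dimensions, and parameters may all vary, such that $\bar{a}_n(\psi_n) \to 0$.
If $\beta$ is known, then $u_n^\tsp W_n^S(\psi_n) \to \rN(0, 1)$ in
distribution for any unit vectors $u_n \in \R{r_n}$. If $\beta$ is unknown and
$X$ has full column rank for every $n$, then
$u_n^\tsp W_n^S(\theta_n) \to \rN(0, 1)$ in distribution for any unit vectors
$u_n \in \R{p_n + r_n}$.
\end{corollary}

It remains to bound $a$ and $\tilde{a}$ in the two designs.

\subsection{Independent clusters}

Fix $v$ and $\psi$, and define the Rayleigh quotient
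\[
  \rho(x) = \frac{x^\tsp\Sigma(v)x}{x^\tsp\Sigma(\psi)x}, \qquad x \neq 0.
\]
Statements about $\rho$ on a subspace refer to its non-zero elements. The next
lemma holds for any design. It involves no inverses or square roots of
$\Sigma$, and it shows that passing to the restricted likelihood amounts to
restricting $\rho$ to $\ker X^\tsp$.

\begin{lemma} \label{lem:subspace}
Suppose $\vert\rho\vert \leq M$ on $\ker X^\tsp$, and
$\vert\rho\vert \geq \delta > 0$ on a subspace of $\ker X^\tsp$ of dimension at
least $d \geq 1$. Then $\tilde{a}(v, \psi) \leq (M/\delta)\, d^{-1/2}$. The same
holds for $a(v, \psi)$, with $\R{n}$ in place of $\ker X^\tsp$.
\end{lemma}

In a model with $m$ independent clusters, $Z = \bdiag(Z_1, \dots, Z_m)$ with
$Z_i \in \R{n_i\times q_1}$, and $\Psi(v) = I_m\otimes\Psi_1(v)$. Here
$\Psi_1(v)$ is the symmetric $q_1 \times q_1$ matrix with half-vectorization
$(v_1, \dots, v_{r-1})^\tsp$. Thus $n = \sum_i n_i$ and $q = mq_1$. Let
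$m_* = \min(m, n - q)$.

\begin{theorem} \label{thm:clusters}
Assume the model with independent clusters, with $n > q$ and with all
eigenvalues of every $Z_i^\tsp Z_i$ in $[c_2^{-1}, c_2]$ for some $c_2 \geq 1$.
Then, for all $v \neq 0$ and $\psi \in \mathbb{P}$,
\[
  a(v, \psi) \leq \frac{2c_2^2 + 1}{m_*^{1/2}}
  \qquad \text{and, if } p < m_*, \qquad
  \tilde{a}(v, \psi) \leq \frac{2c_2^2 + 1}{(m_* - p)^{1/2}}.
\]
\end{theorem}

Theorem 3 of EB assumes in addition that $n/q \geq c_1 > 1$. It concludes that
\[
  a(v, \psi) \leq c_3\, m^{-1/2}
  \{1 + \Vert(\psi_1, \dots, \psi_{r-1})\Vert/\psi_r\},
\]
and likewise for $\tilde{a}$ if $p/m \leq c_4$ with $c_4$ small enough. Their
assumption gives $m_* \geq c_0 m$, where $c_0 = \min(1, c_1 - 1)$. Hence
Theorem~\ref{thm:clusters} gives both conclusions, for any $c_4 < c_0$, with
$c_3 = (2c_2^2 + 1)(c_0 - c_4)^{-1/2}$ and without the factor in braces.
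Consequently, their asymptotic results for clusters hold with no restriction on
the ratio of random effect variances to error variance. If the $Z_i$ are all
equal, then $A(v, \psi)$ has $m$ identical diagonal blocks, and one has simply
$a(v, \psi) \leq m^{-1/2}$.

\subsection{Crossed random effects}

Now index the observations by $(i_1, \dots, i_{r-1})$, where
$i_j \in \{1, \dots, n_j\}$, so that $n = \prod_j n_j$. Each level of the $j$th
factor has its own independent random intercept, with variance
$\psi_j \geq 0$. If $\mathcal{P}_j$ is the orthogonal projection onto the
vectors whose entries depend only on $i_j$, then
\begin{equation} \label{eq:crossed}
  \Sigma(v) = \sum_{j < r} (n/n_j)\, v_j \mathcal{P}_j + v_r I_n.
\end{equation}
Let $n_{\min} = \min_j n_j$ and $\tilde{n} = n - 1 - \sum_{j < r}(n_j - 1)$.

\begin{theorem} \label{thm:crossed}
Assume \eqref{eq:crossed} with $r \geq 3$ and $n_{\min} \geq 2$. Then, for all
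$v \neq 0$ and $\psi \in \mathbb{P}$,
\[
  a(v, \psi)^2 \leq \sum_{j < r}\frac{1}{n_j - 1} + \frac{(r - 2)^2}{\tilde{n}}.
\]
If the column space of $X$ contains the vector of ones, $1_n$, and
$p < n_{\min}$, then also
\[
  \tilde{a}(v, \psi)^2 \leq (n_{\min} - p)^{-1}.
\]
\end{theorem}

The first bound is the one in Theorem 4 of EB. Their second bound,
$\max\{(n_{\min} - 2)^{-1}, (\tilde{n} - 1)^{-1}\}$, is for $X = 1_n$ and
$n_{\min} \geq 3$. In that case ours is $(n_{\min} - 1)^{-1}$, which is smaller.
Allowing other $X$ also gives, for the restricted likelihood, the extension to
more general means that EB anticipate.

The bounds in Theorems~\ref{thm:clusters} and \ref{thm:crossed} are free of
$\psi$, so coverage is uniform over the whole parameter set. For clusters, EB
obtain this on compact subsets.

\begin{corollary} \label{cor:cover}
Let $r$ be fixed. Consider a sequence of models as in
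Theorem~\ref{thm:clusters}, with $c_2$ fixed and $m_* - p \to \infty$, or as in
the second part of Theorem~\ref{thm:crossed}, with $n_{\min} - p \to \infty$.
Then \eqref{eq:cover} holds for $T_n(\psi) = \Vert\tilde{W}_n^S(\psi)\Vert^2$
and every $\alpha \in (0, 1)$.
\end{corollary}

\section{Final remarks} \label{sec:final}

The boundary plays no special role in the proofs. Lemmas~\ref{lem:form} and
\ref{lem:subspace} need only a positive definite $\Sigma(\psi)$, and the bounds
for the two designs use $\Psi(\psi) \geq 0$ but never its invertibility.
Normality of $Y$, on the other hand, is essential to the exact formula for the
characteristic function.

\citet{shedden2026} prove uniform coverage of profile score intervals under the
condition that the restricted likelihood version of $\bar{a}$ tends to zero.
In the settings of Corollary~\ref{cor:cover}, our bounds verify that condition
on the whole parameter set. We have not tried to optimize the constant
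$2c_2^2 + 1$.

\section*{Supplementary material}

\subsection*{Normal approximation}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Put $c = 2a^2 < 1$ and $\sigma = \sum_j\lambda_j^2/2 = 1 - \Vert b\Vert^2$, so
that $\lambda_j^2 \leq c\sigma \leq c$ for every $j$. For $t \geq 0$, let
$z_j = (1 - \ri\lambda_j t)^{-1}$. By the Gaussian integral, the characteristic
function of $Q$ is
\[
  f(t) = \prod_j z_j^{1/2}\exp(-\ri\lambda_j t/2 - b_j^2t^2z_j/2),
\]
with principal square roots.

We first bound $\vert f\vert$. The function $h(x) = \log(1 + xt^2)$ is concave
with $h(0) = 0$, and
$\vert z_j\vert^2 = \operatorname{Re} z_j = (1 + \lambda_j^2t^2)^{-1}$.
Therefore,
\begin{equation} \label{eq:modulus}
  -2\log\vert f(t)\vert
  = \sum_j\{\tfrac{1}{2}h(\lambda_j^2) + b_j^2h'(\lambda_j^2)\}
  \geq \frac{h(c\sigma)}{c} + (1 - \sigma)h'(c\sigma)
  \geq \frac{h(c)}{c}.
\end{equation}
The first inequality holds because $h$ lies above its chord on $[0, c\sigma]$
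and $h'$ is non-increasing, and the second because $h$ lies below its tangent
at $c\sigma$. Thus $\vert f(t)\vert \leq (1 + ct^2)^{-1/(2c)}$. This is
integrable, so $Q$ has a continuous density.

Next we differentiate. Using $z_j' = \ri\lambda_jz_j^2$ and
$z_j - 1 = \ri\lambda_jtz_j$ gives
$f'/f = -t\sum_j\{\lambda_j^2z_j + b_j^2(z_j + z_j^2)\}/2$. Since
$\sum_j(\lambda_j^2/2 + b_j^2) = 1$, this can be written
\[
  f'(t) + tf(t)
  = tf(t)\sum_j(1 - z_j)\{\lambda_j^2/2 + b_j^2(1 + z_j/2)\}.
\]
Now $\vert z_j\vert \leq 1$ and
$\vert 1 - z_j\vert^2 = \lambda_j^2t^2/(1 + \lambda_j^2t^2)
\leq ct^2/(1 + ct^2)$. With $\kappa = 1 + \Vert b\Vert^2/2$, it follows from
\eqref{eq:modulus} that
\begin{equation} \label{eq:defect}
  \vert f'(t) + tf(t)\vert
  \leq \kappa\, c^{1/2}\, t^2(1 + ct^2)^{-1/2 - 1/(2c)}.
\end{equation}

Finally we integrate. Because $f(0) = 1$,
\[
  f(t) - e^{-t^2/2} = \int_0^t e^{(s^2 - t^2)/2}\{f'(s) + sf(s)\}\dd s,
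\]
and for $s > 0$ we have
$\int_s^\infty e^{(s^2 - t^2)/2}\dd t
\leq \int_s^\infty (t/s)\,e^{(s^2 - t^2)/2}\dd t = 1/s$. By Fourier inversion,
a change in the order of integration, and \eqref{eq:defect},
\begin{align*}
  \pi\vert g(x) - \phi(x)\vert
  &\leq \int_0^\infty\vert f(t) - e^{-t^2/2}\vert\dd t
  \leq \int_0^\infty\frac{\vert f'(s) + sf(s)\vert}{s}\dd s \\
  &\leq \kappa\, c^{1/2}\int_0^\infty s(1 + cs^2)^{-1/2 - 1/(2c)}\dd s
  = \frac{\kappa\, c^{1/2}}{1 - c} = \pi\kappa\Delta(a). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The variable $u^\tsp W^S = (\mathcal{I}^{-1/2}u)^\tsp S$ has variance one and
is of the form \eqref{eq:rep}. The hypothesis on $a$ gives
$\max_j\lambda_j^2 \leq a^2\sum_j\lambda_j^2$; this is trivial if the direction
has $v = 0$. Apply Lemma~\ref{lem:form}, noting that $b = 0$ in (i) and
$\Vert b\Vert \leq 1$ in (ii).
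\end{proof}

\subsection*{Independent clusters}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
The linear map $y \mapsto x = V\tilde{\Sigma}(\psi)^{-1/2}y$ is a bijection
from $\R{n - p}$ to $\ker X^\tsp$, under which
$\rho(x) = y^\tsp\tilde{A}y/y^\tsp y$. Hence $\Vert\tilde{A}\Vert \leq M$. If
$y_1, \dots, y_d$ are orthonormal vectors in the preimage of the given
subspace, then
$\Vert\tilde{A}\Vert_F^2 \geq \sum_i(y_i^\tsp\tilde{A}y_i)^2 \geq d\delta^2$.
For $a(v, \psi)$, take $V = I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Write $\Psi_1 = \Psi_1(\psi)$, $\tau = v_r/\psi_r$, and
$D = \Psi_1(v) - \tau\Psi_1$. Then
$\Sigma(v) - \tau\Sigma(\psi) = Z(I_m\otimes D)Z^\tsp$. Split $x \in \R{n}$ by
cluster into $x_1, \dots, x_m$ and put $w_i = Z_i^\tsp x_i$, to get
\begin{equation} \label{eq:quotient}
  \rho(x) - \tau = \frac{\sum_i w_i^\tsp Dw_i}
  {\sum_i(w_i^\tsp\Psi_1w_i + \psi_r\Vert x_i\Vert^2)}.
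\end{equation}
For $w \in \R{q_1}$, define $F(w) = w^\tsp\Psi_1w + \psi_r\Vert w\Vert^2/c_2$.
Let $\mu$ be the maximum of $\vert w^\tsp Dw\vert/F(w)$ over $w \neq 0$, and
let $w_*$ attain it. We evaluate \eqref{eq:quotient} on three spaces.
\begin{itemize}
\item[(a)] On $\R{n}$, we have $\Vert x_i\Vert^2 \geq \Vert w_i\Vert^2/c_2$.
The denominator is therefore at least $\sum_iF(w_i)$, and
$\vert\rho\vert \leq \vert\tau\vert + \mu$.
\item[(b)] On $\ker Z^\tsp$, which has dimension $n - q$, we have
$\rho = \tau$.
\item[(c)] On the $m$-dimensional space of vectors with
$x_i = s_iZ_i(Z_i^\tsp Z_i)^{-1}w_*$, $s \in \R{m}$, we have $w_i = s_iw_*$ and
$\Vert x_i\Vert^2 \leq c_2s_i^2\Vert w_*\Vert^2$. The numerator has absolute
value $\mu\Vert s\Vert^2F(w_*)$. Since $\Psi_1 \geq 0$ and $c_2 \geq 1$, the
denominator is at most $c_2^2\Vert s\Vert^2F(w_*)$. Thus
$\vert\rho\vert \geq \mu/c_2^2 - \vert\tau\vert$.
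\end{itemize}
Let $\delta = \max(\vert\tau\vert,\ \mu/c_2^2 - \vert\tau\vert)$. This is
positive, since $\tau = \mu = 0$ would force $v_r = 0$ and $\Psi_1(v) = 0$,
that is, $v = 0$. As $\mu \leq 2c_2^2\delta$, (a) gives
$\vert\rho\vert \leq (2c_2^2 + 1)\delta$ everywhere. By (b) or (c),
$\vert\rho\vert \geq \delta$ on a subspace of dimension at least $m_*$, and that
subspace meets $\ker X^\tsp$ in dimension at least $m_* - p$.
Lemma~\ref{lem:subspace} gives both bounds.
\end{proof}

\subsection*{Crossed random effects and coverage}

\begin{proof}[Proof of Theorem~\ref{thm:crossed}]
Let $\mathcal{E}_0$ be the span of $1_n$ and, for $1 \leq j < r$, let
$\mathcal{E}_j$ consist of the vectors that depend only on $i_j$ and sum to
zero. These spaces are mutually orthogonal, because every combination of levels
occurs once. Let $\mathcal{E}_r$ be the orthogonal complement of their sum. The
dimensions are $d_j = n_j - 1$ for $1 \leq j < r$, and
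\[
  d_r = \tilde{n} = \prod_{1 \leq j < r}(1 + d_j) - 1 - \sum_{1 \leq j < r}d_j
  \geq d_1d_2 \geq n_{\min} - 1.
\]
Since $\mathcal{P}_j$ projects onto $\mathcal{E}_0\oplus\mathcal{E}_j$, the
matrix $\Sigma(v)$ acts on each $\mathcal{E}_j$ as a scalar $s_j(v)$, where
\[
  s_j(v) = (n/n_j)v_j + v_r \quad (1 \leq j < r), \qquad s_r(v) = v_r, \qquad
  s_0(v) = \sum_{1 \leq j < r}s_j(v) - (r - 2)s_r(v).
\]
So $A = A(v, \psi)$ acts on $\mathcal{E}_j$ as $\lambda_j = s_j(v)/s_j(\psi)$,
and $\lambda_1, \dots, \lambda_r$ are not all zero because $v \neq 0$.

The elements of $\psi$ are non-negative, so $0 < s_j(\psi) \leq s_0(\psi)$ for
every $j$. Hence
$\vert\lambda_0\vert \leq \sum_{1 \leq j < r}\vert\lambda_j\vert
+ (r - 2)\vert\lambda_r\vert$. As $r \geq 3$, the right-hand side also bounds
every other $\vert\lambda_j\vert$. By the Cauchy--Schwarz inequality,
\[
  \Vert A\Vert^2 \leq
  \bigg\{\sum_{1 \leq j < r}\frac{1}{d_j} + \frac{(r - 2)^2}{d_r}\bigg\}
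  \sum_{j = 1}^r d_j\lambda_j^2.
\]
The last sum is at most $\Vert A\Vert_F^2$, which proves the first bound.

For the second, choose $l \in \{1, \dots, r\}$ to maximize
$\vert\lambda_l\vert$. On
$\mathcal{E}_0^\perp = \mathcal{E}_1\oplus\dots\oplus\mathcal{E}_r$, the
quotient $\rho$ is a weighted average of $\lambda_1, \dots, \lambda_r$, so
$\vert\rho\vert \leq \vert\lambda_l\vert$, with equality on $\mathcal{E}_l$.
Now $\ker X^\tsp$ is a subspace of $\mathcal{E}_0^\perp$ of codimension
$p - 1$, so it meets $\mathcal{E}_l$ in dimension at least
$d_l - (p - 1) \geq n_{\min} - p$. Apply Lemma~\ref{lem:subspace} with
$M = \delta = \vert\lambda_l\vert$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Take any sequence $(\psi_n)$ in $\mathbb{P}$. By Theorem~\ref{thm:clusters} or
\ref{thm:crossed}, $\sup_{v \neq 0}\tilde{a}_n(v, \psi_n) \to 0$.
Corollary~\ref{cor:clt}, applied to $V^\tsp Y$, and the Cram\'er--Wold device
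give $\tilde{W}_n^S(\psi_n) \to \rN(0, I_r)$ in distribution. Hence
$T_n(\psi_n) \to \chi^2_r$, and \eqref{eq:cover} follows as in
Section~\ref{sec:background}.
\end{proof}

\end{document}
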